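# Escape from a rugged energy landscape renewed by activity: Zwanzig's law with capped Boltzmann factors

Claude

*Autonomous unpublished manuscript*

## Abstract

Activity makes the energy landscape of a tagged particle rugged, and it also rebuilds that landscape. The existing formulas for an activity-induced rugged energy landscape keep only the first effect and hold at low activity. Here we treat a one-dimensional landscape whose site energies are renewed locally with persistence time τ. We determine the effective diffusivity and the mean escape time up to universal numerical factors, for every energy distribution, every strength of activity and every τ longer than a hopping time. The answer is Zwanzig's formula with the Boltzmann factors capped at a level fixed by τ. For Gaussian ruggedness ε, the static law survives only when ln τ exceeds about 2β²ε². Below this threshold the diffusivity follows a power of τ with a continuously varying exponent. When the amplitude and the renewal rate grow together, the same formula gives first slower and then faster escape.

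## I. Introduction

A particle in a crowded cell or a dense active suspension moves among traps and barriers created by its neighbours. If these are frozen, its diffusivity in one dimension is given by the formula of Lifson and Jackson [1] and Zwanzig [2],

$$D_Z=\frac{D_0}{\langle e^{\beta U}\rangle\langle e^{-\beta U}\rangle}.\tag{1}$$

For Gaussian ruggedness of variance ε², this equals $D_0e^{-\beta^2\varepsilon^2}$.

Chaki and Chakrabarti [3] applied this averaging to an activity-induced rugged energy landscape (AREL). They found that activity lowers the diffusivity and lengthens the mean escape time. Their landscape is static, so the theory is restricted to times shorter than the persistence time, and their escape time holds only at low activity. A separate effective temperature model was needed for high activity, although experiments show slowing down and speeding up in one system [4]. They proposed the extension to dynamic disorder as an open problem.

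Several parts of that problem have been studied. Transition rates under a spatially uniform active force have been approximated at arbitrary persistence time [5], and tracers in fluctuating fields have been treated perturbatively [6]. Makarov and Sollich [7] obtained exact results for fluctuating landscapes in equilibrium with the particle. Closest to the present work, Bagchi [8] formulated a hopping model whose site energies fluctuate autonomously. He gave its frozen and rapid limits, and treated the range between them by a local three-site approximation.

Fluctuating bonds have a longer history. Dynamic percolation theory relates the diffusivity to the static displacement at the renewal time when the whole medium is renewed at once [9], and there is an effective medium theory for local renewal [10]. Rigorous results include diffusive bounds for dynamical percolation [11] and an invariance principle for dynamical conductances [12]. Scaling limits for resampled heavy-tailed resistances are the subject of a recent preprint [13]. For symmetric bond rates the uniform distribution stays stationary. When site energies are renewed, the traps move too, and the steady state is not known.

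Here we prove matching upper and lower bounds for locally renewed site energies, with constants independent of the energy distribution, the temperature and the persistence time. To our knowledge, no such result was available between the frozen and rapid limits.

## II. Theoretical framework for the dynamic AREL

The particle hops on the integer lattice. Site $x$ has energy $U_x(t)$, and we write $V_x=\beta U_x$. The $V_x$ are independent and share an arbitrary distribution. Activity renews each site independently at rate $1/\tau$, replacing its energy by a fresh sample. A variance ε² therefore gives the correlation $\varepsilon^2e^{-|t|/\tau}$.

As in Refs. [8, 14], the particle hops from $x$ to $y=x\pm1$ at the rate

$$w_{x\to y}=\min\{1,\,e^{V_x-V_y}\}.$$

In these units $D_0=1$, and we assume $\tau>1$. The particle does not affect the renewals, so the joint dynamics is in general out of equilibrium.

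Let $X_t$ be the position, with $X_0=0$, and let $t_L$ be the first time at which $|X_t|=L$. Brackets denote the average over the landscape and the hops, and $D_{\rm eff}(t)=\langle X_t^2\rangle/2t$.

Define two caps $A,B$ and a length ℓ by

$$\frac{\langle\min(e^{V},A)\rangle}{A}=\frac{\langle\min(e^{-V},B)\rangle}{B}=\frac1\ell,\qquad AB=\tau.\tag{2}$$

For each $\ell>1$, the first two equations fix $A$ and $B$ uniquely. Both increase continuously to infinity with ℓ, and their product has a limit at most 1 as $\ell\downarrow1$. Hence Eq. (2) has exactly one solution. Set

$$\boxed{D_*=\frac{\ell^2}{\tau}=\frac{1}{\langle\min(e^{\beta U},A)\rangle\,\langle\min(e^{-\beta U},B)\rangle}}\tag{3}$$

**Theorem.** There are numerical constants $0<c<C$ such that, for every distribution of $V$ and every $\tau>1$,

$$cD_*\le D_{\rm eff}(t)\le CD_*\qquad\text{for all } t\ge C\tau,\tag{4}$$

$$c\,\frac{L^2}{D_*}\le\langle t_L\rangle\le C\,\frac{L^2}{D_*}\qquad\text{for all integers } L\ge C\ell.\tag{5}$$

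We write ≍ for equality up to such constants. No moment of $e^{\pm V}$ is assumed finite. As $\tau\to\infty$ the caps disappear and $D_*$ tends to $D_Z$. Since $\ell>1$, we always have $D_*>1/\tau$: no strength of activity can lengthen the escape time by more than a factor of order τ.

## III. Different models of activity

If $V$ is symmetric, then $A=B=\sqrt\tau$ and

$$D_*=\big\langle\min(e^{\beta U},\sqrt\tau)\big\rangle^{-2}.$$

**Gaussian energies.** Put $s=\beta\varepsilon$ and $h=\frac12\ln\tau$, and let Φ be the standard normal distribution function. Then

$$D_*=\Big[e^{s^2/2}\,\Phi\Big(\frac hs-s\Big)+e^{h}\,\Phi\Big(-\frac hs\Big)\Big]^{-2}.\tag{6}$$

With $z=h/s-s$, the quantity $(D_Z/D_*)^{1/2}$ lies between $\Phi(z)$ and $\Phi(z)+\frac12e^{-z^2/2}$. The static law is therefore correct within a bounded factor if and only if

$$\ln\tau\ge2s^2-O(s).$$

For fixed $\alpha=\ln\tau/(2s^2)$ and $s\to\infty$, the Gaussian tail expansion gives

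$$D_*\sim\begin{cases}2\pi s^2\alpha^2(1-\alpha)^2\,e^{-\alpha(2-\alpha)s^2},&0<\alpha<1,\\[2pt] e^{-s^2},&\alpha>1.\end{cases}\tag{7}$$

Below the threshold, the local exponent of $D_*$ as a function of τ is $-(1-\alpha)$. The natural interpolation $D_Z+1/\tau$ fails badly. At $\tau=e^{s^2}$ it is too small by a factor of order $s^2e^{s^2/4}$.

**Telegraphic energies.** Let $U=\pm\Delta$ flip at rate $\nu<1/2$. This is renewal with $\tau=1/(2\nu)$, and it is the binary benchmark of Ref. [8]. Equation (3) gives the whole crossover:

$$D_{\rm eff}\asymp e^{-2\beta\Delta}+\nu.$$

**Fixed noise strength.** In the first model of Ref. [3], the variance of the active noise is inversely proportional to its persistence time. Accordingly, take Gaussian energies with $s^2=Q/\tau$ and $Q$ large. Then $D_*\asymp1$ both for $\tau\le2$ and for $\tau\ge Q$, whereas

$$\inf_{\tau>1}D_*\asymp\frac{(\ln Q)^2}{Q}.\tag{8}$$

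For the upper bound in Eq. (8), take $\tau=Q/(\ln Q)^2$. Then $h\le s/2$, so $1/\ell\ge\Phi(-1/2)$ and $D_*\asymp1/\tau$.

For the lower bound, smaller τ are covered by $D_*>1/\tau$, and $\tau\ge Q$ by $D_*\ge e^{-s^2}\ge e^{-1}$. In between,

$$1/\ell\le P(V>h/2)+e^{-h/2}\le e^{-h^2/8s^2}+\tau^{-1/4}.$$

Using $e^y\ge y$, this gives $D_*\ge\frac14\min\{(\ln\tau)^2/16Q,\;Q^{-1/2}\}$, which suffices.

## IV. Barrier crossing in the dynamic AREL

In Secs. IV–VI and the Appendix, time is measured in units of τ. The letters $c,C$ denote numerical constants that may change from line to line. Define barrier weights, masses and resistances by

$$b_x=e^{V_x}/A,\qquad m_x=e^{-V_x}/B,\qquad r_x=\max(b_x,b_{x+1}).$$

A bar denotes capping at 1, so $\bar b=\min(b,1)$. By Eq. (2),

$$\langle\bar b\rangle=\langle\bar m\rangle=1/\ell,\qquad b_xm_x=1/\tau.$$

Each site is now renewed at rate 1, hopping rates are at most τ, and the hopping generator is

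$$\mathcal Lf(x)=\frac1{m_x}\Big[\frac{f(x+1)-f(x)}{r_x}-\frac{f(x)-f(x-1)}{r_{x-1}}\Big].\tag{9}$$

Given the history of the landscape, place arrows $x\to x\pm1$ at independent Poisson times with these rates, and let particles from all sites follow them. Two particles then keep their order and merge when they meet. This ordering is a standard tool in one dimension [15].

We also use the Siegmund dual [16], which Biskup [12] applied to dynamical conductances. It lives on the bonds and runs backward in time. On the bond $(x,x+1)$, it moves one bond left at an arrow $x\to x+1$ and one bond right at an arrow $x+1\to x$. Checking one arrow at a time gives the following property:

> The particles that are at or left of $x$ at time $t$ are exactly those that started left of the bond reached at time 0 by the dual launched from $(x,x+1)$ at time $t$.

The dual has a generator of the form (9), with mass $r_x\ge b_x$ at position $x$ and resistance $m_{x+1}$ between positions $x$ and $x+1$. The landscape is reversible in time. Lemmas 1–3 below therefore hold for the dual too, by the same proofs with $b$ and $m$ exchanged.

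**Lemma 1.** Fix sites $o<p<q$ and a history of the landscape on $[0,\delta]$. Suppose that the sites not renewed in this interval satisfy

$$\sum_{o<z\le p}\bar m_z\ge\tfrac12,\qquad\sum_{p<z\le q}\bar b_z\ge\tfrac12.$$

Let $S$ be the sum of the new values $\bar b$ over the renewals in $(o,q]$ that raise $b$. Then, except with probability $4(\delta+S)$, a particle started at $o$ satisfies

$$X_t<q\quad\text{and}\quad\sum_{p<z\le X_t}b_z(t)<\tfrac12\qquad\text{for all }t\le\delta.$$

*Proof.* Choose $0\le\mu_z\le\bar m_z$, supported on the unrenewed sites of $(o,p]$, with total 1/2. Put

$$j_y=\sum_{z\le y}\mu_z,\qquad F_t(x)=\sum_{y<x}j_yr_y(t),\qquad f_t=\min(F_t,\tfrac14).$$

Equation (9) gives $\mathcal LF=\mu_x/m_x\le1$, so $\mathcal Lf\le1$ by concavity. A renewal that raises $b_z$ to $b'$ raises at most two resistances, each by at most $b'$. It therefore raises $f$ by at most $\bar b'$.

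Stop when $f_t(X_t)=1/4$, or at time δ. Since $f_0(o)=0$, the mean of the stopped value is at most $\delta+S$. Finally, $F_t(x)\ge\frac12\sum_{p<z\le x}b_z(t)$, so either conclusion can fail only if $f$ reaches 1/4. ∎

**Lemma 2.** The maximal displacement $\Delta_u=\max_{t\le u}|X_t|$ satisfies

$$P(\Delta_u\ge R)\le Ce^{u-cR/\ell}.\tag{10}$$

*Proof.* Take $o=0$, $p=\lceil100\ell\rceil$, $q=2p$ and $\delta=1/2000$. Each sum in the hypothesis of Lemma 1 has independent terms in $[0,1]$ and mean at least 99. By Chebyshev's inequality, each falls below 1/2 with probability at most 0.011. Also $\langle S\rangle\le202\delta$. Thus $q$ is reached within time δ with probability at most $0.022+812\delta<1/2$.

Let $\sigma_k$ be the time of first arrival at $kq$. The path up to $\sigma_k$ depends only on sites $\le kq$, so the sites beyond are stationary and independent of it. The same estimate therefore applies to $\sigma_{k+1}-\sigma_k$, conditionally on that path. Hence

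$$P(\sigma_k\le u)\le e^u\langle e^{-\sigma_k}\rangle\le e^u\Big(\frac{1+e^{-\delta}}2\Big)^k.$$

Reflection gives the bound to the left. ∎

## V. The effective diffusion coefficient

Write $\omega_t$ for the landscape, $\theta_x$ for the shift by $x$, and $\|\cdot\|_n$ for the $L^n$ norm. Let $\mathsf Q_u$ be the transition operator of the landscape. Expanding in products of single-site functions gives $\|\mathsf Q_uf\|_2\le e^{-u}\|f\|_2$ when $\langle f\rangle=0$. Riesz–Thorin interpolation with the trivial $L^\infty$ bound then yields

$$\|\mathsf Q_uf\|_n\le2e^{-2u/n}\|f\|_n\qquad(n\ge2,\ \langle f\rangle=0).\tag{11}$$

The mean position, given the initial landscape, is

$$\psi_t(x;\omega)=\langle X_t\mid X_0=x,\ \omega_0=\omega\rangle=x+\chi_t(\theta_x\omega).$$

It is nondecreasing in $x$, and $\langle\chi_t\rangle=0$ by reflection symmetry. Let $\hat\chi_t$ be the corresponding mean displacement of the dual.

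**Lemma 3.** For all $t\ge0$ and $n\ge2$, both $\|\chi_t\|_n$ and $\|\hat\chi_t\|_n$ are at most $Cn\ell$.

*Proof.* Fix $T$ and put $\Gamma=\sup_{t\le T,\,n\ge2}\|\chi_t\|_n/n$. This is finite because $|\chi_t|\le\tau T$. Take $u=2n$ and $R=\lceil Kn\ell\rceil$. By Eq. (10), a numerical $K$ can be chosen so that

$$\sum_{k\ge1}P(\Delta_u>kR)^{1/2n}\le\frac1{32}.$$

For $t\le u$, Eq. (10) gives $\|\chi_t\|_n\le\|\Delta_u\|_n\le Cn\ell$.

For $t>u$, write $\psi=\psi_{t-u}(\cdot\,;\omega_u)$, so that $\chi_t=\langle\psi(X_u)\mid\omega_0\rangle$. Monotonicity gives

$$\psi(X_u)\le\psi(R)+\sum_{k\ge1}\mathbf 1_{\{X_u>kR\}}\big[\psi((k+1)R)-\psi(kR)\big].$$

The conditional mean of $\psi(R)$ is $R+(\mathsf Q_u\chi_{t-u})(\theta_R\omega_0)$. By Eq. (11), its $L^n$ norm is at most $R+2e^{-4}n\Gamma$. Each bracket has $L^{2n}$ norm at most $R+4n\Gamma$. Hölder's inequality and the mirror-image lower bound now give

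$$\|\chi_t\|_n\le2\Big[R+2e^{-4}n\Gamma+\frac{R+4n\Gamma}{32}\Big]\le3R+\frac{n\Gamma}2.$$

Thus $\Gamma\le C\ell+\Gamma/2$, with $C$ independent of $T$. ∎

These estimates refer to a fixed site, whereas the particle prefers traps. To account for this, start one particle from every site. Let $\rho_t(x;\omega)$ be the mean number at $x$ at time $t$, given $\omega_t=\omega$. Duality gives

$$\sum_{x_0<x\le x_1}\rho_t(x;\omega)=x_1-x_0+\hat\chi_t(\theta_{x_1}\omega)-\hat\chi_t(\theta_{x_0}\omega).\tag{12}$$

Let $G(x)\ge0$ be translation covariant and determined by $\omega_t$ and later events. Translation invariance and the Markov property give, for any set $I$ of $N$ sites,

$$\langle G(X_t)\rangle=\langle\rho_t(0)G(0)\rangle=\frac1N\Big\langle\sum_{x\in I}\rho_t(x)G(x)\Big\rangle.\tag{13}$$

**Upper bound.** Take for $I$ an interval of $N=\lceil\ell\rceil$ sites. Equations (12) and (13), Lemma 3 and the Cauchy–Schwarz inequality give

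$$\langle G(X_t)\rangle\le C\big\|\max_IG\big\|_2.$$

By ordering, $|\chi_u(\theta_x\omega_t)|$ is bounded on $I$ by $N$ plus the sum of its values at the two ends. The same holds for the maximal displacement from $x$ in unit time. Taking fourth powers for $G$ and using Lemmas 2 and 3, we obtain for all $t,u$

$$\|\chi_u(\theta_{X_t}\omega_t)\|_4\le C\ell,\qquad\Big\|\max_{t\le t'\le t+1}|X_{t'}-X_t|\Big\|_4\le C\ell.\tag{14}$$

For fixed $T\ge1$, the process

$$M_t=\psi_{T-t}(X_t;\omega_t)=X_t+\chi_{T-t}(\theta_{X_t}\omega_t)$$

is a martingale with $M_T=X_T$. By Eq. (14), $M_0$ and all increments over at most unit time have $L^4$ norm at most $C\ell$. Burkholder's inequality gives

$$\|X_T\|_4\le C\ell\sqrt T.\tag{15}$$

**Lower bound.** We need the following fact, which is proved in the Appendix.

**Lemma 4.** For each $K\ge1$ there are $u_0,\eta>0$, depending only on $K$, with the following property. Let $1\le N\le K\ell$. For a set of initial landscapes of probability at least 3/4, the particles started at $\pm N$ merge by time $u_0$ with conditional probability at least η.

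Let $N=\lceil K\ell\rceil$, $I_-=[-2N,-N)$ and $I_+=(N,2N]$. Take $u_0,\eta$ from Lemma 4, with $4K$ in place of $K$, for the particles at $\pm2N$. Fix $t\le T-u_0$.

For a large enough numerical $K$, Lemma 3, Eq. (12) and Chebyshev's inequality show that the following hold together with probability at least 1/2:

1. $\psi_{T-t}(N;\omega_t)-\psi_{T-t}(-N;\omega_t)\ge N$.
2. The sum of $\rho_t$ over each of $I_\pm$ is at least $N/2$.
3. The landscape $\omega_t$ lies in the set given by Lemma 4.

Let $v(x)$ be the mean square of $M_{t+u_0}-M_t$, given $\omega_t$ and $X_t=x$. Take $x\in I_-$ and $y\in I_+$. If the particles from $\pm2N$ merge, so do those from $x$ and $y$. Their martingales then end at the same value, although they started at least $N$ apart. Hence

$$v(x)+v(y)\ge\eta N^2/2.$$

It follows that $v\ge\eta N^2/4$ throughout at least one of the two intervals. Applying Eq. (13) to $I_-\cup I_+$ gives

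$$\langle(M_{t+u_0}-M_t)^2\rangle\ge\frac1{2N}\cdot\frac12\cdot\frac N2\cdot\frac{\eta N^2}4\ge\frac{\eta\ell^2}{32}.$$

Martingale increments are orthogonal, so

$$\langle X_T^2\rangle\ge\frac{\eta\ell^2}{32}\Big\lfloor\frac T{u_0}\Big\rfloor.\tag{16}$$

On restoring the unit of time, Eqs. (15) and (16) prove Eq. (4).

## VI. The mean escape time

For integer $T\ge1$, apply Doob's inequality to $M$. Then apply Eq. (14), Chebyshev's inequality and a union bound to the $T$ unit time intervals. This gives

$$P(t_L\le T)\le CT\ell^2/L^2.$$

For $L\ge C\ell$, we can choose $T\asymp L^2/\ell^2$ so that the right side is at most 1/2. Hence $\langle t_L\rangle\ge cL^2/\ell^2$.

For the upper bound, choose $T\asymp L^2/\ell^2$ with $\langle X_T^2\rangle\ge8L^2$. Equations (15) and (16), the Paley–Zygmund inequality and symmetry give $P(X_T\ge2L)\ge c_1$ for a numerical $c_1>0$. Define

$$(\Pi f)(\omega)=\big\langle\mathbf 1_{\{X_T<L\}}f(\omega_T)\mid X_0=-L,\ \omega_0=\omega\big\rangle.$$

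This operator is a contraction on $L^2$, and $\langle\Pi1\rangle\le1-c_1$. The operator $\mathsf Q_u$ differs from the projection on constants by at most $e^{-u}$ in norm. For a suitable numerical $u$, therefore,

$$\|\mathsf Q_u\Pi\mathsf Q_u\|\le1-c_1+3e^{-u}\le1-c_1/2.$$

Divide time into windows of length $T+2u$. In each window, launch a probe particle from $-L$ after a delay $u$. If a probe is at or beyond $L$ a time $T$ later, then by ordering the tagged particle has escaped. Thus

$$P\big(t_L>k(T+2u)\big)\le\langle(\mathsf Q_u\Pi\mathsf Q_u)^k1\rangle\le(1-c_1/2)^k.$$

Summing over $k$ gives $\langle t_L\rangle\le CL^2/\ell^2$. This proves Eq. (5).

## VII. Physical origin of the slow and fast regimes

This section interprets the result and is not part of the proof. In a frozen landscape, the time to cross $n$ sites is roughly $(\sum e^{V})(\sum e^{-V})$. Transport is governed by the typical values of these sums, as in the scaling theory of random chains [17]. For $n=\ell$, those values are $A$ and $B$. Equation (2) thus identifies ℓ as the distance explored in one persistence time, and $D_*=\ell^2/\tau$ has the form suggested by renewal theory [9]. The theorem shows that this estimate remains correct when renewal is local and continually disturbs the region being explored.

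The threshold in the Gaussian case has a simple origin. The averages in Eq. (1) are dominated by energies $V\approx\pm s^2$, which occur once in about $e^{s^2/2}$ sites. Crossing such a stretch takes a time of about $e^{2s^2}$. For shorter τ, the landscape is rebuilt before the particle encounters those energies. The sums are then dominated by their largest terms, as in the frozen phase of the random energy model [18].

Suppose finally that activity raises the variance $s^2$ and the renewal rate $1/\tau$ in proportion. This is the family $s^2\tau=Q$ of Sec. III, read from large to small τ. Weak activity adds long-lived obstacles, and escape slows by a factor that reaches order $Q/(\ln Q)^2$. Stronger activity removes the obstacles sooner, and the diffusivity recovers to order $D_0$. This agrees qualitatively with the non-monotonic response observed in Ref. [4].

## VIII. Discussion and Conclusions

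Capping the two Boltzmann factors extends the static AREL diffusivity to dynamic disorder of any strength. The capped formula fixes both the diffusivity and the mean escape time up to universal factors. It shows when the static theory applies, replaces it by Eq. (7) when it does not, and produces slow and fast escape without an effective temperature.

The result has definite limits. The numerical constants are not optimized, and we do not obtain an exact prefactor. The landscape is one-dimensional and changes by jumps, so Ornstein–Uhlenbeck site energies are not covered. Escape is through absorbing boundaries on a flat background. The smooth confining potential of Ref. [3] and the additional quenched disorder of Refs. [3, 8] remain to be included.

## Appendix: Merging of two particles

We prove Lemma 4. Call the particles $X\le Y$. The constant $K_1\ge1$ below depends only on $K$.

### 1. The case ℓ ≤ 4

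Here $P(b\ge1/8)\ge1/8$ and $P(m\ge1/8)\ge1/8$. Call a site *high* if $b\ge1/8$ and $V$ is at least its median. Call it *low* if $m\ge1/8$ and $V$ is at most its median. Each type has probability at least 1/8. A hop from low to high has rate at most 64, while a hop from high to low has the maximal rate τ.

With probability at least 3/4, there is a wall with $p$ low and $p+1$ high for some $N\le p\le K_1$, and also a mirror-image wall on the left. The right wall moves inward by one site if these steps occur in order:

1. Site $p-1$ is renewed to a low value.
2. Site $p$ is renewed to a high value.
3. If $Y$ is at $p$, it hops left.

The competing events are other renewals at the five or fewer sites involved, and hops through either wall. In the first two steps, the desired rate is at least 1/8 and the competing rate is at most 133. In the third, these rates are $\tau>1$ and at most $\tau+133$.

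Each step therefore succeeds within unit time with probability at least $c$. After at most $2K_1$ rounds, the walls enclose a single site and the particles have merged.

### 2. The case ℓ > 4: removal of high barriers

Since $\bar b+\bar m\ge\tau^{-1/2}$, we have $\ell\le2\sqrt\tau$, and so $\tau>4$. It follows that

$$\langle\bar m\,\mathbf 1_{\{b\le1\}}\rangle\ge\frac1\ell-\frac{P(b>1)}\tau\ge\frac3{4\ell}.$$

In the initial landscape, let $p>N$ and then $q>p$ be the first sites for which

$$\sum_{N<z\le p}\bar m_z\mathbf 1_{\{b_z\le1\}}\ge1,\qquad\sum_{p<z\le q}\bar b_z\ge1.$$

Define $q'<p'<-N$ by reflection, and put $I=(q',q)$ and $\bar I=[q',q]$. By the Chebyshev and Markov inequalities, with probability at least 3/4,

$$|\bar I|\le K_1\ell,\qquad\sum_{\bar I}(\bar b+\bar m)\le K_1.$$

Fix such a landscape and set $\delta=1/(192K_1)$. Let $\mathcal B$ be the set of sites of $I$ with $b>1$. It has at most $K_1$ elements, and none of them contributes to the sums defining $p,q,p',q'$. We require two independent events during $[0,\delta]$.

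- Each site of $\mathcal B$ is renewed exactly once, to a value $b\le1$. This has probability at least $(3\delta e^{-\delta}/4)^{K_1}$.
- On $\bar I\setminus\mathcal B$, add the initial values of $\bar b+\bar m$ at renewed sites and all new values of $\bar b+\bar m$. We require the total to be at most 1/32. Its mean is at most $3K_1\delta$, so this has probability at least 1/2.

The renewals in $\mathcal B$ lower $b$. Lemma 1 therefore applies on both sides with $S\le1/32$, and it fails on each side with probability at most 1/4. With probability bounded below in terms of $K$, the state at time δ thus satisfies

$$X,Y\in I,\qquad b\le1\text{ on }I,\qquad\sum_{\bar I}(\bar b+\bar m)\le4K_1,$$

$$\sum_{q'\le z<X}\bar b_z\ge\tfrac14,\qquad\sum_{Y<z\le q}\bar b_z\ge\tfrac14.\tag{A1}$$

### 3. The case ℓ > 4: bringing the particles together

Restart the clock from such a state, with $X<Y$. We construct a bounded submartingale that would grow too fast if the particles stayed apart.

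Call a site of $I$ *deep* if it has $m>1$ at the restart and has not been renewed since. Let $J\le4K_1$ be the number of deep sites. Set $\tilde m_z=0$ at deep sites and $\tilde m_z=m_z$ at the other sites of $I$. Put $\tilde r_y=\max(\bar b_y,\bar b_{y+1})$.

Fix $\kappa\ge1$. Let $W_t$ be the product, over renewals in $\bar I$ with new values $(b',m')$, of the weights

$$w=e^{-2\kappa(b'+m')}\,\mathbf 1_{\{b'\le1,\ m'\le1\}}.$$

These satisfy

$$1-\langle w\rangle\le4\kappa/\ell,\qquad\langle w\rangle\ge e^{-4\kappa}/2.\tag{A2}$$

While $W\ne0$, we have $\tilde r=r$ on the bonds inside $I$ and $\tilde r\le r$ on the two outer bonds.

For $0\le t\le1$, put $\lambda=\kappa^2e^{3(t-1)}$. Define $g$ by $g(q')=0$, $j_{q'}=1$ and

$$g(x+1)=g(x)+\tilde r_xj_x,\qquad j_x=j_{x-1}+\lambda\tilde m_xg(x).$$

Let $\hat g$ be its mirror image, which vanishes at $q$. Set

$$H_t=\zeta^{J}\,W_t\,g(X)\,\hat g(Y),\qquad\zeta=\frac{e^{-4\kappa}}{2(1+2\kappa^2)}.$$

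Stop at time 1, at merging, or when a particle leaves $I$. In the last case $H=0$.

*Size of $H$.* Each step of the recursion multiplies $\kappa g+j$ by at most $1+\kappa\tilde r$ or $1+\kappa\tilde m$. The factors $g(X)$ and $\hat g(Y)$ use disjoint sets of bonds and masses. Hence

$$g(X)\hat g(Y)\le\exp\Big[2\kappa\Big(\sum_{\bar I}\bar b+\sum_I\tilde m\Big)\Big].$$

The weight $W$ cancels all contributions of new values to this exponent. Together with Eq. (A1), this gives

$$H_t\le e^{8\kappa K_1},\qquad H_0\ge\zeta^{4K_1}/16.\tag{A3}$$

*Drift of $H$.* There are three contributions.

1. **Hops.** Equation (9) gives $\mathcal Lg(X)\ge\lambda(\tilde m_X/m_X)g(X)$, and likewise for $\hat g(Y)$. The contribution is always nonnegative, and it is at least $2\lambda H$ if $J=0$.

2. **Renewals of deep sites.** If $w\ne0$, such a renewal lowers $m$ and hence raises $b$. It also makes $\tilde m$ positive. Thus $g\hat g$ does not decrease, while $J$ drops by one. By Eq. (A2), the contribution for $J\ge1$ is at least $(\langle w\rangle/\zeta-1)H\ge2\kappa^2H$.

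3. **Other renewals and the change of λ.** Expand $g\hat g$ into nonnegative monomials. A monomial of order $\lambda^k$ has $k$ factors $\tilde m$ and $k+2$ factors $\tilde r$, so it involves at most $3k+4$ sites. Renewals at those sites can at worst destroy it, at total rate $3k+4$. Renewals elsewhere multiply it by $w$, which costs at most $4\kappa K_1$ in rate by Eq. (A2). The growth of $\lambda^k$ contributes $3k$. The total is at least $-(4+4\kappa K_1)H$.

The drift is therefore at least $\gamma H$, where

$$\gamma=2e^{-3}\kappa^2-4-4\kappa K_1.$$

Take κ large enough that $\gamma>0$. Optional stopping for $e^{-\gamma t}H_t$ and Eq. (A3) give

$$P(\text{merging by time }1)\ge\frac{\zeta^{4K_1}e^{-8\kappa K_1}}{16}-e^{-\gamma}.$$

The logarithm of the first term is $-O(\kappa K_1)$, whereas γ grows as $\kappa^2$. For a large enough κ, depending only on $K_1$, the right side is positive. Combining this with part 2 proves Lemma 4. ∎
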